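\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[A uniqueness criterion for 2D Hamiltonian transport]{A uniqueness criterion for two-dimensional Hamiltonian transport equations with $L^1_{loc}$ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the autonomous divergence free planar fields whose transport equation has the renormalization property in $L^q$, assuming only that the equation makes sense. On the torus this also characterizes uniqueness. The criterion is the weak Sard property together with an approximation property of the Hamiltonian. We find the exact integrability of the field which makes the second property automatic. For fields in $L^p$ it is $2/p+1/q\le 1$.
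\end{abstract}

\maketitle

\section{Introduction}

This paper is about the transport equation
\begin{equation}\label{trans}
\partial_t u+\diver(ub)=f
\end{equation}
and the Cauchy problem
\begin{equation}\label{cauchy}
\partial_t u+\diver(ub)=0,\qquad u(0,\cdot)=u^o,
\end{equation}
both understood in the sense of distributions. The space variable lies in an open subset $\Omega$ of $\RR^2$ or of a flat torus $\Pi^2$. The field $b$ is independent of time and divergence free. We fix exponents
\[
1\le q\le\infty,\qquad \frac1q+\frac1r=1 .
\]
Solutions will belong to $L^q_{loc}$ in space, and our only standing assumption is $b\in L^r_{loc}(\Omega)$, which gives a meaning to the product $ub$. For bounded solutions this is $b\in L^1_{loc}$.

By a disc we mean an open disc with closure in $\Omega$. On every disc, $b=\nabla^\perp H=(-\partial_2H,\partial_1H)$ for a Hamiltonian $H\in W^{1,r}$. We use Borel representatives, and write $S=\{b=0\}$ for the critical set. We denote by $C^1_b$ the set of $\beta\in C^1(\RR)$ such that $\beta$ and $\beta'$ are bounded. Three definitions are needed.

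\begin{defn}
The field $b$ has the renormalization property $(R_q)$ if, whenever $I$ is an open interval and $u\in L^1_{loc}(I;L^q_{loc}(\Omega))$ solves \eqref{trans} with $f\in L^1_{loc}(I\times\Omega)$, we have
\[
\partial_t\beta(u)+\diver(\beta(u)b)=\beta'(u)f\qquad\text{for all }\beta\in C^1_b .
\]
\end{defn}

\begin{defn}
Let $\Sigma_h$ be the reduced boundary of $\{H>h\}$. A level arc at height $h$ is a simple rectifiable arc $\gamma$ of positive length with $\HH(\gamma\setminus\Sigma_h)=0$. The field $b$ has the weak Sard property $(WS)$ if every point lies in a disc $B$ for which there is a Lebesgue negligible set $N$ such that, for a.e.\ $h$, no level arc at height $h$ in $B$ meets $S\setminus N$.
\end{defn}

\begin{defn}
The field $b$ has the approximation property $(A_r)$ if every point lies in a disc $B$ on which there are Lipschitz functions $\phi_n$ with
\[
\phi_n\to H\ \text{ in }L^1(B),\qquad b\cdot\nabla\phi_n\to0\ \text{ in }L^r(B).
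\]
\end{defn}

Property $(WS)$ is trivial if $b\neq0$ a.e. If $H$ is Lipschitz and compactly supported, then for a.e.\ $h$ the level arcs cover exactly the nontrivial connected components of $\{H=h\}$, by the structure theorem of \cite{ABC1}. So $(WS)$ is then the weak Sard property of \cite{ABC2}. Property $(A_\infty)$ always holds, with $\phi_n=H$.

Renormalized solutions were introduced by DiPerna and Lions \cite{DPL} to prove uniqueness for \eqref{cauchy} and for the a.e.\ flow of $\dot X=b(X)$; see also \cite{Lio}. In the plane the Hamiltonian structure can replace differentiability of $b$, as Bouchut and Desvillettes \cite{BD} showed for continuous fields. Hauray \cite{Hau} proved that bounded solutions are renormalized if $b\in L^2_{loc}$ and every point $x$ satisfies
\[
(P_x)\qquad b\cdot\xi\ge\alpha\ \text{ a.e. near $x$, for some $\xi\in\RR^2$ and $\alpha>0$.}
\]
Alberti, Bianchini and Crippa \cite{ABC2} proved that, for bounded compactly supported fields, uniqueness of bounded solutions is equivalent to the weak Sard property. The best result known to us is that of Gusev and Korobkov \cite{GK}, who extended this equivalence to compactly supported fields in $L^2$. A stationary chain rule in $L^p$ spaces also appears in the appendix of \cite{Tio}. Below $L^2$, uniqueness can fail because many level lines meet at a discontinuity of $H$, as in examples of Nelson and of DiPerna and Lions (see \cite{Aiz,DPL,Hau}). We know of no earlier criterion in terms of the Hamiltonian in that range.

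We show that $(R_q)$ is equivalent to $(A_r)$ and $(WS)$, for every $q$ and with no further hypothesis (Theorem \ref{main}). On the torus, and for compactly supported fields, these properties are also equivalent to uniqueness for \eqref{cauchy} (Theorem \ref{torus}). We then determine exactly which bounds on the tail $\int_{|b|>\lambda}|b|^r$ imply $(A_r)$ (Theorems \ref{suff} and \ref{sharp}). In particular, for fields in $L^p$ the weak Sard property alone decides uniqueness in $L^q$ if and only if
\[
\frac2p+\frac1q\le1 .
\]
For bounded solutions, $L^2$ can be replaced by $L^2/\log L$. Whenever the tail condition fails, we construct a field with two nonnegative solutions, although $(P_x)$ holds everywhere and $H$ is H\"older continuous of every order less than one.

\section{Main result}

\begin{thm}\label{main}
Let $b\in L^r_{loc}(\Omega)$ be divergence free. The following statements are equivalent.
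\begin{itemize}
\item[i.] $(R_q)$ holds.
\item[ii.] If $v\in L^q_{loc}(\Omega)$ and $\diver(vb)=f\in L^1_{loc}(\Omega)$, then $\diver(\beta(v)b)=\beta'(v)f$ for all $\beta\in C^1_b$.
\item[iii.] $(A_r)$ and $(WS)$ hold.
\end{itemize}
\end{thm}

\textbf{Remarks}
\begin{itemize}
\item[i.] If $b\in L^{2r}_{loc}$, mollifications of $H$ give $(A_r)$. Since $(P_x)$ implies $(WS)$, the case $q=\infty$ contains Theorem 1 of \cite{Hau}. Initial values are discussed in Section \ref{sectorus}.
\item[ii.] $(A_r)$ may hold with no additional integrability. For $H=x_2^2/2+V(x_1)$ with $V'\in L^r_{loc}$, it suffices to mollify $V$. As $S$ is negligible, $(R_q)$ follows. For $q=\infty$ this is the Hamiltonian of Theorem 2 of \cite{Hau}.
\item[iii.] For smooth $\phi$, the integral $\int|b\cdot\nabla\phi|$ equals $\int dh\int_{\{\phi=h\}}|b\cdot n|\,d\HH$. So $(A_1)$ asks that the level lines of $H$ be approximable by families of curves through which the unsigned flux of $b$ is small.
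\item[iv.] Neither condition in iii implies the other: see the Lipschitz example of \cite{ABC1}, and Section \ref{secex}. Statement ii is stronger than the chain rule studied in \cite{DG}, where $v$ may be modified on $S$.
\item[v.] The plan of disintegrating the equation along level curves is that of \cite{ABC2}. There the components of a level set are separated using the continuity of $H$, and in \cite{GK} using a decomposition of $H\in W^{1,2}$ into monotone functions. Here this is done by $(A_r)$, in Steps 4 and 5. The counting in Step 4 is in the spirit of Moore's theorem on triods, which is used in \cite{ABC1}.
\end{itemize}

\begin{proof}
Taking $u$ and $f$ independent of time shows that i implies ii. After some preliminaries, we prove that ii implies iii in Step 2, that iii implies ii in Steps 3 to 6, and that ii implies i in Step 7.

\medskip
\textbf{Step 1.} Level arcs.

Let $H\in W^{1,1}(O)$, where $O$ is a disc or the plane, and put $\tau=b/|b|$ outside $S$. We use the coarea formula and De Giorgi's structure theorem \cite[Theorems 3.40 and 3.59]{AFP}. For a.e.\ $h$ the set $\{H>h\}$ has finite perimeter in $O$, and
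\begin{equation}\label{coarea}
\int_O g\,|b|\,dx=\int_\RR\int_{\Sigma_h}g\,d\HH\,dh\qquad\text{for every Borel }g\ge0 .
\end{equation}
For a.e.\ $h$, at $\HH$-a.e.\ point of $\Sigma_h$, we have $H=h$ and the inner normal is $\nabla H/|\nabla H|$. Thus $\tau$ is tangent to $\Sigma_h$, hence to every level arc at height $h$, at $\HH$-a.e.\ point. We shall often use the following consequences of \eqref{coarea}. If $N$ is Lebesgue negligible, then $\HH(\Sigma_h\cap(N\cup S))=0$ for a.e.\ $h$. If $Y\subset\RR$ is negligible, then $b=0$ a.e.\ on $H^{-1}(Y)$.

\begin{lemma}\label{unif}
Let $\psi_n$ be Lipschitz functions on $O$ such that $\psi_n\to\psi$ a.e.\ and $\sum_n\|b\cdot\nabla\psi_n\|_{L^1(O)}<\infty$. Then for a.e.\ $h$, on every level arc at height $h$, the sequence $\psi_n$ converges uniformly to a constant. This constant equals $\psi$ at $\HH$-a.e.\ point of the arc.
\end{lemma}

\begin{proof}[Proof of the lemma]
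For a.e.\ $h$, the $\psi_n$ are differentiable and converge to $\psi$ at $\HH$-a.e.\ point of $\Sigma_h$, and $\sum_n\int_{\Sigma_h}|\tau\cdot\nabla\psi_n|\,d\HH<\infty$ by \eqref{coarea}. The $n$-th term of this series bounds the oscillation of $\psi_n$ on any level arc at height $h$.
\end{proof}

\textbf{Step 2.} Necessity of the two conditions.

Assume ii. We may suppose $r<\infty$, because $(A_\infty)$ always holds and ii for $q=1$ implies ii for $q=\infty$. Let $v_1,v_2$ be bounded, with $\diver(v_ib)=f_i\in L^1_{loc}$. Applying ii to $v_1\pm v_2$, with $\beta(s)=s^2$ on their range, gives
\begin{equation}\label{product}
\diver(v_1v_2b)=v_1f_2+v_2f_1 .
\end{equation}

Let $B$ be a disc and let $\Lambda$ be the closure in $L^r(B)^2$ of $\{(\phi,b\cdot\nabla\phi):\phi\in C^\infty(\overline B)\}$. We claim that $(w,0)\in\Lambda$ if $w$ is bounded and $\diver(wb)=0$ near $\overline B$. By the Hahn--Banach theorem, it suffices to show that $\int fw=0$ whenever $(f,v)\in L^q(B)^2$ annihilates $\Lambda$. Extended by zero, such a pair satisfies $\diver(vb)=f$ in $\Omega$. Choose $\beta_k\in C^1_b$ with $\beta_k(0)=0$, $|\beta_k'|\le1$ and $\beta_k'\to1$ pointwise. Apply \eqref{product} to $\beta_k(v)$ and $\zeta w$, where $\zeta$ is a cutoff equal to $1$ near $\overline B$. We obtain
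\[
\diver(\beta_k(v)wb)=\beta_k'(v)fw .
\]
The field on the left has compact support, so the right side has integral zero. Letting $k\to\infty$ proves the claim.

Take $w=\beta_k(H)$. Then $wb$ is the rotated gradient of a function of $H$, so it is divergence free. As $k\to\infty$ we get $(H,0)\in\Lambda$, which gives $(A_r)$.

Next take $w=\one_S$, for which $wb=0$. We get smooth $\psi_n$ with
\begin{equation}\label{psin}
\psi_n\to\one_S\ \text{ a.e. in }B,\qquad \sum_n\|b\cdot\nabla\psi_n\|_{L^1(B)}<\infty .
\end{equation}
By Lemma \ref{unif}, for a.e.\ $h$ we have $\psi_n\to0$ at \emph{every} point of every level arc at height $h$. Hence $(WS)$ holds with $N=\{x\in S\cap B:\psi_n(x)\not\to1\}$.

\medskip
\textbf{Step 3.} Reduction to compact support.

Assume iii, and let $v,f$ be as in ii. The conclusion of ii is local. We show that it is enough to prove it on $\RR^2$ under the following assumptions.
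\begin{itemize}
\item[(a)] $H\in W^{1,1}(\RR^2)$, the functions $H,v,f$ have compact support, $vb$ and $f$ are integrable, and $\diver(vb)=f$.
\item[(b)] There are Lipschitz $\phi_n\to H$ a.e.\ such that $\sum_n\|b\cdot\nabla\phi_n\|_{L^1}<\infty$ and $\|vb\cdot\nabla\phi_n\|_{L^1}\to0$.
\item[(c)] There is a negligible Borel set $N$ such that, for a.e.\ $h$, no level arc at height $h$ meets $(S\cap\{f\ne0\})\setminus N$.
\end{itemize}

Fix $\bar x\in\Omega$ and a disc $B'=B(\bar x,3\rho)$ on which the conditions in $(A_r)$ and $(WS)$ are satisfied. After extraction, $\phi_n\to H$ a.e.\ and $\sum_n\|b\cdot\nabla\phi_n\|_{L^1(B')}<\infty$. Take smooth $H_n\to H$ a.e.\ with $\sum_n\|\nabla H_n-\nabla H\|_{L^1(B')}<\infty$. By Fubini's theorem, a.e.\ $x_0\in B(\bar x,\rho)$ satisfies
\begin{equation}\label{centre}
\lim\phi_n(x_0)=\lim H_n(x_0)=H(x_0),\qquad \sum_n\int_{B'}\frac{|\nabla H_n-\nabla H|}{|y-x_0|}\,dy<\infty .
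\end{equation}
Fix such a point. We normalize so that $x_0=0$, $H(0)=0$, and $B=B(x_0,\rho)$, which contains $\bar x$, is the unit disc. Fold the plane onto $\overline B$ by
\[
\Phi(x)=x\quad\text{if }|x|\le1,\qquad \Phi(x)=(2-|x|)_+\frac{x}{|x|}\quad\text{if }|x|\ge1 .
\]
We have $|D\Phi|\le1$. On the annulus $1<|x|<2$, the map $y=\Phi(x)$ is a diffeomorphism onto $B\setminus\{0\}$, with $dx\le2\,dy/|y|$. By \eqref{centre}, the functions $H_n\circ\Phi$ converge a.e.\ to $\tilde H=H\circ\Phi$, and their gradients form a Cauchy sequence in $L^1$. So $\tilde H$ belongs to $W^{1,1}(\RR^2)$ and has compact support.

Put $\tilde b=\nabla^\perp\tilde H$ and $\tilde\phi_n=\phi_n\circ\Phi$. Then $\tilde\phi_n\to\tilde H$ a.e. Since $b\cdot\nabla\phi_n$ is the Jacobian of $(H,\phi_n)$,
\[
\|\tilde b\cdot\nabla\tilde\phi_n\|_{L^1(\RR^2)}=2\|b\cdot\nabla\phi_n\|_{L^1(B)} .
\]
Finally let $\tilde v=\zeta v$ and $\tilde f=\zeta f+vb\cdot\nabla\zeta$, where $\zeta\in C_c^\infty(B)$ equals $1$ near $\bar x$. These functions are supported in $B$, where $\tilde H=H$. So (a) holds, the last part of (b) follows from H\"older's inequality, and (c) follows from $(WS)$ applied to subarcs in $B$. The conclusion of ii for $\tilde v$ gives the same conclusion for $v$ near $\bar x$. From now on we assume (a), (b) and (c).

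\medskip
\textbf{Step 4.} Separation of the level curves.

We use the following result of Ambrosio, Caselles, Masnou and Morel \cite[Theorem 7 and Corollary 1]{ACMM}. If $E\subset\RR^2$ is bounded and has finite perimeter $P(E)$, there are at most countably many rectifiable Jordan curves $\gamma_i$, with interiors $U(\gamma_i)$, such that
\begin{equation}\label{acmm}
\one_E=\sum_i\pm\one_{U(\gamma_i)}\ \text{ a.e.},\qquad P(E)=\sum_i\HH(\gamma_i).
\end{equation}
The first series converges absolutely in $L^1$, by the isoperimetric inequality. By Green's formula, $D\one_{U(\gamma_i)}$ is the inner unit normal times the length measure on $\gamma_i$. The second identity in \eqref{acmm} thus says that there is no cancellation in $D\one_E=\sum\pm D\one_{U(\gamma_i)}$.

For a.e.\ $h$ we apply this to whichever of $\{H>h\}$ and $\{H\le h\}$ is bounded, and call the resulting curves the \emph{cycles} at height $h$. Up to $\HH$-negligible sets they partition $\Sigma_h$, and each can be parametrized by arc length with $\dot\gamma=\tau(\gamma)$ a.e. Each cycle is the union of two level arcs.

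By Lemma \ref{unif}, there is a set $\mathcal G$ of heights, of full measure, for which all this holds, the set $\{H=h\}$ is negligible, and
\begin{equation}\label{cyc}
\phi_n\to h\quad\text{uniformly on each cycle at height }h .
\end{equation}
In particular, cycles at different heights in $\mathcal G$ are disjoint.

Choose a countable dense set $D\subset\mathcal G$. Enumerate all the cycles with heights in $D$ as $\delta_j$, and let $h_j$ and $U_j$ be their heights and interiors. Define
\[
\pi(x)=(\one_{U_j}(x))_j .
\]
A cycle $\gamma$ with height in $\mathcal G\setminus D$ lies either in $U_j$ or outside $\overline{U_j}$. Hence $\pi$ takes a constant value $\pi(\gamma)$ on it.

\begin{lemma}\label{sep}
For a.e.\ $h$, distinct cycles at height $h$ have distinct values of $\pi$.
\end{lemma}

\begin{proof}[Proof of the lemma]
By \eqref{acmm}, there is a negligible set $N_0$ outside which $\pi(x)$ determines, for each $t\in D$, whether $H(x)>t$. So $\pi(x)$ determines $H(x)$ outside $N_0$. Let $\mathcal G'$ be the set of $h\in\mathcal G\setminus D$ with $\HH(\Sigma_h\cap N_0)=0$. It has full measure, and cycles at different heights in $\mathcal G'$ have different values of $\pi$.

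Call $h\in\mathcal G'$ exceptional if there are cycles $\gamma\ne\gamma'$ at height $h$ with $\pi(\gamma)=\pi(\gamma')$. Let $U,U'$ be their interiors. The complement of $\gamma\cup\gamma'$ is the disjoint union of the open sets
\[
U\cap U',\qquad U\setminus\overline{U'},\qquad U'\setminus\overline U,\qquad \RR^2\setminus(\overline U\cup\overline{U'}),
\]
and at least three of them are nonempty. Indeed, the last one is nonempty. If the first is empty, the second and third are not. The second and third cannot both be empty, since $\overline U=\overline{U'}$ would give $\gamma=\gamma'$. We may therefore associate with $h$ three rational points lying in different components of $\RR^2\setminus(\gamma\cup\gamma')$.

Suppose that another exceptional height, with cycles $\tilde\gamma,\tilde\gamma'$, receives the same three points. Since $\pi(\gamma)\neq\pi(\tilde\gamma)$, there is $j$ such that one of the sets $\gamma\cup\gamma'$ and $\tilde\gamma\cup\tilde\gamma'$ lies in $U_j$ and the other lies outside $\overline{U_j}$. Each of the connected sets $\overline{U_j}$ and $\RR^2\setminus U_j$ then misses one of these two unions, so it contains at most one of the three points. This is absurd, as they cover the plane. Hence there are only countably many exceptional heights.
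\end{proof}

\textbf{Step 5.} The equation on one cycle.

Let $W$ be the intersection of finitely many sets of the form $U_j$ or $\RR^2\setminus U_j$, with $j\in J$. We allow $J=\emptyset$ and $W=\RR^2$. Let $\chi\in C_c^\infty(\RR\setminus\{h_j:j\in J\})$ and $\varphi\in C^1_c(\RR^2)$. By \eqref{cyc}, for large $n$ the function $\chi(\phi_n)$ vanishes on $\partial W\subset\bigcup_{j\in J}\delta_j$. Hence $\one_W\chi(\phi_n)\varphi$ is Lipschitz, and it is an admissible test function because $vb\in L^1$. This gives
\[
\int_W\chi(\phi_n)\,(vb\cdot\nabla\varphi+f\varphi)\,dx=-\int_W\varphi\,\chi'(\phi_n)\,vb\cdot\nabla\phi_n\,dx .
\]
The right side tends to zero by (b), so
\begin{equation}\label{inv}
\int_W\chi(H)\,(vb\cdot\nabla\varphi+f\varphi)\,dx=0 .
\end{equation}
The sets $\{H=h_j\}$ are negligible. Thus the image under $H$ of the finite measure $\one_W(vb\cdot\nabla\varphi+f\varphi)\,dx$ is zero, and \eqref{inv} holds for all bounded Borel $\chi$.

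Taking $W=\RR^2$ and $\chi=\one_Y$ with $Y$ negligible, we see that $f=0$ a.e.\ on $H^{-1}(Y)$. The disintegration theorem then gives
\[
|f|\one_S\,dx=\int_\RR\mu_h\,dh,
\]
where, for a.e.\ $h$, the finite measure $\mu_h$ is concentrated on $\{H=h\}$ and on $(S\cap\{f\ne0\})\setminus N$. Put $\sigma_h=(\sgn f)\mu_h$. By (c), for a.e.\ $h$ the measure $|\sigma_h|=\mu_h$ gives no mass to any cycle at height $h$.

By \eqref{coarea}, $v$ and $f/|b|$ are integrable on $\Sigma_h$ for a.e.\ $h$. Since $\chi$ is arbitrary, \eqref{inv} yields
\begin{equation}\label{level}
\int_{\Sigma_h\cap W}\Big(v\,\tau\cdot\nabla\varphi+\frac f{|b|}\varphi\Big)d\HH+\int_W\varphi\,d\sigma_h=0
\end{equation}
for a.e.\ $h$. There are countably many sets $W$, and $C^1_c$ is separable for the $C^1$ norm. So for a.e.\ $h$, \eqref{level} holds for all $W$ and all $\varphi$.

Fix such an $h$, for which Lemma \ref{sep} also holds, and a cycle $\gamma$ at height $h$. The set $W_\gamma=\{\pi=\pi(\gamma)\}$ is a decreasing limit of sets $W$, so \eqref{level} holds for it. It contains $\gamma$ and misses the other cycles at height $h$. The first integral in \eqref{level} is therefore an integral over $\gamma$. Taking $\varphi$ supported away from $\gamma$ shows that $\sigma_h$ vanishes on $W_\gamma\setminus\gamma$. It also vanishes on $\gamma$. We conclude that
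\begin{equation}\label{onecycle}
\int_\gamma\Big(v\,\tau\cdot\nabla\varphi+\frac f{|b|}\varphi\Big)d\HH=0\qquad\text{for all }\varphi\in C^1_c(\RR^2).
\end{equation}
Summing over the cycles and comparing with \eqref{level} for $W=\RR^2$, we find $\sigma_h=0$. Hence $f=0$ a.e.\ on $S$.

\medskip
\textbf{Step 6.} The one-dimensional problem.

Taking $\varphi=1$ near $\gamma$ in \eqref{onecycle} shows that $f/|b|$ has integral zero on $\gamma$. It thus has an absolutely continuous primitive $V$ on $\gamma$ with respect to arc length. After an integration by parts, \eqref{onecycle} says that the vector measure $(v-V)\tau\,\HH|_\gamma$ is divergence free. So it equals $\nabla^\perp G$ for some $G\in BV_{loc}(\RR^2)$. The function $G$ is constant on each side of $\gamma$, and $\gamma$ has zero area. The measure is therefore a multiple of $\nabla^\perp\one_{U(\gamma)}=\pm\tau\,\HH|_\gamma$, that is, $v-V$ is a.e.\ constant on $\gamma$.

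Thus $v$ agrees a.e.\ on $\gamma$ with an absolutely continuous function whose derivative is $f/|b|$. By the chain rule in one variable,
\[
\int_\gamma\Big(\beta(v)\,\tau\cdot\nabla\varphi+\beta'(v)\frac f{|b|}\varphi\Big)d\HH=0 .
\]
We sum over the cycles and integrate in $h$. By \eqref{coarea}, and since $f=0$ a.e.\ on $S$, we obtain $\diver(\beta(v)b)=\beta'(v)f$. This proves ii.

\medskip
\textbf{Step 7.} Dependence on time.

Assume ii, and let $u,f$ be as in the definition of $(R_q)$. Let $u_\eps,f_\eps$ be their mollifications in time only. For each $t$ we have $u_\eps(t)\in L^q_{loc}$ and $\diver(u_\eps(t)b)=f_\eps(t)-\partial_tu_\eps(t)\in L^1_{loc}$. By ii,
\[
\partial_t\beta(u_\eps)+\diver(\beta(u_\eps)b)=\beta'(u_\eps)f_\eps .
\]
Since $u_\eps\to u$ and $f_\eps\to f$ in $L^1_{loc}$, and $\beta,\beta'$ are bounded and continuous, we may let $\eps\to0$.
\end{proof}

\section{The Cauchy problem}\label{sectorus}

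Let $\Omega=\Pi^2$. The Hamiltonian has the form $H=\ell\cdot x+K$, with $\ell\in\RR^2$ and $K\in W^{1,r}(\Pi^2)$. Let $b_\eps$ and $K_\eps$ be the mollifications of $b$ and $K$. Then
\begin{equation}\label{moll}
b_\eps\cdot(\ell+\nabla K_\eps)=0 .
\end{equation}

We recall the usual construction of a solution \cite{DPL}. For $u^o\in L^q$, let $u_\eps$ be the function obtained by transporting $u^o$ along the flow of $b_\eps$, for $t\in\RR$. Each $u_\eps(t)$ has the same distribution as $u^o$. So a subsequence converges weakly (weakly-$*$ if $q=\infty$, and by equi-integrability if $q=1$) to a solution $\bar u$ of \eqref{cauchy} with $\|\bar u(t)\|_{L^q}\le\|u^o\|_{L^q}$. Moreover $\bar u(t)\to u^o$ in $L^1$ as $t\to0$. Indeed, for every smooth $g$,
\[
\|u_\eps(t)-u^o\|_{L^1}\le2\|u^o-g\|_{L^1}+|t|\,\|b\|_{L^1}\|\nabla g\|_{L^\infty},
\]
and this bound passes to the limit.

\begin{thm}\label{torus}
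Let $b\in L^r(\Pi^2)$ be divergence free and let $t_0>0$. The statements of Theorem \ref{main} are equivalent to
\begin{itemize}
\item[iv.] For every $u^o\in L^q$, \eqref{cauchy} has exactly one solution in $L^\infty(0,t_0;L^q)$.
\end{itemize}
If $q>1$, they are also equivalent to
\begin{itemize}
\item[v.] The functions $\phi-b\cdot\nabla\phi$, with $\phi\in C^\infty(\Pi^2)$, are dense in $L^r$.
\end{itemize}
\end{thm}

\textbf{Remarks}
\begin{itemize}
\item[i.] The theorem also applies to compactly supported fields on $\RR^2$. Solutions do not depend on time outside the support of $b$, and we may place this support in a large torus.
\item[ii.] On any $\Omega$, if $(R_q)$ holds and $u$ solves \eqref{cauchy} with $u^o\in L^q_{loc}$, then $\beta(u)$ has initial value $\beta(u^o)$. To see this near a point, cut off $H$ and $u^o$, place them on a torus, and continue $u$ to $t<0$ by $\bar u$. By Theorem \ref{main}, $(R_q)$ is a local property. So $\beta(u)$ is a solution across $t=0$, and its trace can be computed from the left.
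\item[iii.] General relations between uniqueness, renormalization and smooth approximation are proved in \cite{BC,GKPZ}, and the duality argument below is of the same kind. The new point is that in the plane only the two functions $H$ and $\one_S$ have to be approximated.
\end{itemize}

\begin{proof}
Assume i, and let $u$ be a solution with $u^o=0$, extended by zero for $t<0$. Choose $\beta\in C^1_b$ with $\beta(0)=0$ and $\beta>0$ elsewhere. Then $\int\beta(u(t))\,dx$ is constant in time, so $u=0$. This proves iv.

Assume iv and $q>1$. If $v\in L^q$ annihilates all the functions in v, then $v+\diver(vb)=0$. So $e^tv$ solves \eqref{cauchy} with $u^o=v$. It must coincide with $\bar u$, whose norm is at most $\|v\|_{L^q}$. Hence $v=0$, and v follows.

Assume v. For smooth $\psi$ and any measurable set $E\supset\{b\ne0\}$, we have
\begin{equation}\label{diss}
\|\psi\|_{L^r(E)}\le\|\psi-b\cdot\nabla\psi\|_{L^r(E)} .
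\end{equation}
This follows by multiplying $\psi-b\cdot\nabla\psi$ by $|\psi|^{r-1}\sgn\psi$, since $\int_Eb\cdot\nabla|\psi|^r=0$. Apply \eqref{diss} on $\Pi^2$ to the field $b_\eps$ and to $\psi=\phi-K_\eps$, use \eqref{moll}, and let $\eps\to0$. We get
\[
\|\phi-K\|_{L^r}\le\|\phi-K-b\cdot(\ell+\nabla\phi)\|_{L^r} .
\]
By v we can choose $\phi_n$ with $\phi_n-b\cdot\nabla\phi_n\to K+b\cdot\ell$ in $L^r$. Then $\phi_n\to K$, and so $b\cdot(\ell+\nabla\phi_n)\to0$. The functions $\ell\cdot x+\phi_n$ give $(A_r)$.

Next choose $\psi_n$ with $\psi_n-b\cdot\nabla\psi_n\to\one_S$ in $L^r$. Then $\psi_n\to1$ in $L^r(S)$, while $\psi_n\to0$ in $L^r(\Pi^2\setminus S)$ by \eqref{diss}. Hence $b\cdot\nabla\psi_n\to0$. A subsequence satisfies \eqref{psin}, which implies $(WS)$ as before.

Finally, if $q=1$, then iv implies uniqueness of bounded solutions, hence $(WS)$ by the case $q=\infty$. As $(A_\infty)$ always holds, we obtain iii.
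\end{proof}

\begin{cor}\label{nelson}
On $\Pi^2$, uniqueness in $L^q$ forward in time is equivalent to uniqueness backward in time. If $b\in L^2$, the operator $b\cdot\nabla$ with domain $C^\infty(\Pi^2)$ is essentially skew-adjoint on $L^2$ if and only if $(A_2)$ and $(WS)$ hold.
\end{cor}

\begin{proof}
Statement ii is unchanged when $b$ is replaced by $-b$. Essential skew-adjointness means that v holds, with $r=2$, for both $b$ and $-b$.
\end{proof}

The first assertion was proved for bounded planar fields in \cite{GKPZ}, where it is also shown to fail in dimension three. The second identifies the planar fields for which the conclusion of Nelson's conjecture \cite{Aiz,GK} is true.

\section{An integrability condition}

In the rest of the paper $q>1$, so that $r<\infty$. For a nonincreasing function $m:[1,\infty)\to[0,\infty)$, put
\[
I_q(m)=\Big\|\frac1{\lambda\,m(\lambda)^{1/r}}\Big\|_{L^q((1,\infty),\,d\lambda/\lambda)} ,
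\]
with $I_q(m)=\infty$ if $m$ vanishes somewhere. If $m>0$, monotonicity shows that
\begin{equation}\label{yk}
I_q(m)<\infty\iff(y_k)_{k\ge0}\in\ell^q,\qquad\text{where }y_k=2^{-k}m(2^k)^{-1/r}.
\end{equation}

\begin{thm}\label{suff}
Assume that every point lies in a disc $B$ such that
\[
I_q(m_B)=\infty,\qquad\text{where }m_B(\lambda)=\int_{B\cap\{|b|>\lambda\}}|b|^r\,dx .
\]
Then $(A_r)$ holds. Consequently $(R_q)$ is equivalent to $(WS)$.
\end{thm}

\textbf{Remarks}
\begin{itemize}
\item[i.] For bounded solutions the hypothesis is $\liminf_{\lambda\to\infty}\lambda\int_{B\cap\{|b|>\lambda\}}|b|=0$.
\item[ii.] The proof uses Lipschitz truncation \cite{AF}. Thresholds of the same type are known in the theory of Jacobians \cite{IS,KKMOZ}.
\end{itemize}

\begin{proof}
Write $m=m_B$. We may assume $m>0$, since otherwise $H$ is Lipschitz on $B$. Let $M$ be the maximal function of $|b|\one_B$, and let $E_\lambda=B\cap\{M>\lambda\}$. Outside a negligible set, $H$ is $C\lambda$-Lipschitz on $B\setminus E_\lambda$. For large $\lambda$, let $H_\lambda$ be a $C\lambda$-Lipschitz extension to $B$. Then $\nabla H_\lambda=\nabla H$ a.e.\ outside $E_\lambda$, so
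\begin{equation}\label{trunc}
|b\cdot\nabla H_\lambda|\le C\lambda|b|\one_{E_\lambda}.
\end{equation}
The weak type estimate $\lambda|E_\lambda|\le C\int_{B\cap\{|b|>\lambda/2\}}|b|$ shows that $\nabla H_\lambda\to\nabla H$ in $L^1(B)$. Hence $H_\lambda\to H$ in $L^1(B)$, by Poincar\'e's inequality. The same estimate gives
\begin{equation}\label{tail}
\int_{E_\lambda}|b|^r\le m(\lambda/2)+(\lambda/2)^r|E_\lambda|\le Cm(\lambda/2).
\end{equation}

Take $k_0$ large, and let $k_{i+1}$ be the first $k>k_i$ with $m(2^k)\le m(2^{k_i})/2$. For $k_i\le k<k_{i+1}$ we have $y_k\le2^{1/r}2^{k_i-k}y_{k_i}$. So $(y_{k_i})\notin\ell^q$, by \eqref{yk}. By duality, for each $n$ there is a finitely supported sequence $(e_i)_{i\ge n}$ of nonnegative numbers with
\[
\sum_ie_iy_{k_i}=1,\qquad\|e\|_{\ell^r}\le1/n .
\]
Put $\lambda_i=2^{k_i+1}$, $m_i=m(2^{k_i})$ and $\phi_n=\sum_ie_iy_{k_i}H_{\lambda_i}$. These are convex combinations, so $\phi_n\to H$ in $L^1(B)$. By \eqref{trunc},
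\[
|b\cdot\nabla\phi_n|\le C|b|\sum_ie_im_i^{-1/r}\one_{E_{\lambda_i}} .
\]
The sets $E_{\lambda_j}$ decrease, and $m_j\le2^{i-j}m_i$ for $i\le j$. We integrate over each $E_{\lambda_j}\setminus E_{\lambda_{j+1}}$, and use \eqref{tail} and Young's convolution inequality:
\[
\int_B|b\cdot\nabla\phi_n|^r\le C\sum_jm_j\Big(\sum_{i\le j}e_im_i^{-1/r}\Big)^r\le C\sum_j\Big(\sum_{i\le j}2^{(i-j)/r}e_i\Big)^r\le\frac C{n^r}.
\qedhere
\]
\end{proof}

\section{A family of examples}\label{secex}

We now show that the condition of Theorem \ref{suff} cannot be weakened, even if $(P_x)$ holds everywhere and $H$ is continuous. Here $\Pi^2=\RR^2/\mathbb Z^2$.

\begin{thm}\label{sharp}
Let $q>1$, and let $m:[1,\infty)\to(0,\infty)$ be nonincreasing, with $I_q(m)<\infty$. There is a divergence free field $b\in L^r(\Pi^2)$ with the following properties.
\begin{itemize}
\item[i.] $\int_{\{|b|>\lambda\}}|b|^r\le m(\lambda)$ for all $\lambda\ge1$.
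\item[ii.] $b\cdot(-1,1)$ is bounded below a.e.\ by a positive constant, and $H\in C^{0,\alpha}$ for every $\alpha<1$.
\item[iii.] For some $u^o\in L^q$, \eqref{cauchy} has two nonnegative solutions in $L^\infty(0,\infty;L^q)$ which are distinct on every interval $(0,t_0)$.
\end{itemize}
\end{thm}

The idea is to build a map $(H,G)$ whose differential is singular a.e.\ but has an invertible average. Then $\nabla^\perp G$ is a multiple of $b$, and it has a nonzero mean flux across the level lines of $H$. Sobolev homeomorphisms with zero Jacobian were constructed by Hencl \cite{Hen}. They were obtained in \cite{FMO} from the staircase laminates of Faraco \cite{Far}. We use such a staircase, with different growth rates for the two rows.

\subsection{Definition of the vector field}

The elementary step is a variant of a standard construction in convex integration.

\begin{lemma}\label{lam}
Let $A,A'$ be $2\times2$ matrices which differ in one column only, with $0<\det A<\det A'$. Put
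\[
\kappa=\frac{\det A}{\det A'-\det A},\qquad Z=A-\kappa(A'-A).
\]
For every bounded open set $O$ and every $\eps>0$, there are a Lipschitz map $\Psi:\RR^2\to\RR^2$, vanishing outside $O$, with $|\Psi|\le\eps$, and an open set $O'\subset O$ of measure $|O|\det A/\det A'$, with the following properties. On $O'$ we have $A+D\Psi=A'$. At a.e.\ point of $O\setminus O'$, the matrix $A+D\Psi$ is singular and lies within $\eps$ of $Z$.
\end{lemma}

\begin{proof}
Write $A'=A+c\otimes e_i$ and $\eta=A^{-1}c$. We have $\det(A+c\otimes\zeta)=(1+\zeta\cdot\eta)\det A$ for all $\zeta$, and so $\eta_i=1/\kappa$. For small $\delta>0$, let $\zeta_\pm=-\kappa e_i\pm\delta\eta^\perp$. The matrices $A+c\otimes\zeta_\pm$ are singular and close to $Z$. Define
\[
\omega(x)=\big(\min\{x_i,\ 1+\zeta_+\cdot x,\ 1+\zeta_-\cdot x\}\big)_+ .
\]
The set $\{\omega>0\}$ is a triangle, because $x_i$ and $\eta^\perp\cdot x$ are independent linear forms. We have $\nabla\omega=e_i$ on a smaller triangle with the same base, whose relative area is $\kappa/(1+\kappa)=\det A/\det A'$. On the rest of the triangle, $\nabla\omega\in\{\zeta_+,\zeta_-\}$ a.e.

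By Vitali's theorem, almost all of $O$ is covered by disjoint small closed triangles $x_j+\rho_j\overline{\{\omega>0\}}$ contained in $O$. We take $\Psi(x)=c\sum_j\rho_j\,\omega((x-x_j)/\rho_j)$.
\end{proof}

Let $y_k$ be as in \eqref{yk}. We replace it by the slowly varying sequence
\[
z_k=\sup_{j\ge0}2^{-|k-j|/q}y_j .
\]
Then $z_k\ge y_k$, $(z_k)\in\ell^q$, and $2^{-1/q}\le z_{k+1}/z_k\le2^{1/q}$. Put
\[
s_k=4^{k(r-1)}(z_k/z_0)^r,\qquad g_k=2^ks_k,\qquad\theta_k=\frac1{2^kg_k}=4^{-kr}(z_0/z_k)^r .
\]
Since $r/q=r-1$, we have $g_0=1$, $2\le g_{k+1}/g_k\le2^{3r-2}$, and
\begin{equation}\label{theta}
2^{kr}\theta_k\le z_0^r\,m(2^k),\qquad2^{(k+1)r}\theta_{k+1}\le\tfrac12\,2^{kr}\theta_k .
\end{equation}
If $q<\infty$, then $(r-1)(q-1)=1$ and $r(q-1)=q$, so
\begin{equation}\label{sk}
\sum_k\theta_ks_k^q=\sum_k(z_k/z_0)^q<\infty .
\end{equation}
If $q=\infty$, then $z_k$ is constant and $s_k=1$.

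Consider the matrices
\[
A_k=\begin{pmatrix}2^k&2^k\\0&g_k\end{pmatrix},\qquad A_k'=\begin{pmatrix}2^{k+1}&2^k\\0&g_k\end{pmatrix}.
\]
Lemma \ref{lam} applies to the pairs $(A_k,A_k')$ and $(A_k',A_{k+1})$. The corresponding matrices $Z$ are
\[
Z_k=\begin{pmatrix}0&2^k\\0&g_k\end{pmatrix},\qquad Z_k'=\begin{pmatrix}2^{k+1}&2^k(1-\kappa_k)\\0&0\end{pmatrix},
\]
where $\kappa_k=g_k/(g_{k+1}-g_k)\in(0,1]$.

Start with $O_0=(0,1)^2$ and $F_0(x)=A_0x$. Suppose that $F_k=(H_k,G_k)$ is Lipschitz and that $DF_k=A_k$ on an open set $O_k$ of measure $\theta_k$. Apply the lemma on $O_k$ to $(A_k,A_k')$, and then on the resulting set $O_k'$ to $(A_k',A_{k+1})$. Adding the two maps $\Psi$ to $F_k$ defines $F_{k+1}$. It agrees with $F_k$ outside $O_k$, and $DF_{k+1}=A_{k+1}$ on an open set $O_{k+1}\subset O_k$ of measure $\theta_{k+1}$.

At a.e.\ point of $O_k\setminus O_{k+1}$, the matrix $DF_{k+1}$ is singular and as close as we wish to $Z_k$ or $Z_k'$. The second row of $Z_k$ is $s_k$ times the first, and the second row of $Z_k'$ is zero. So we can choose $\eps\le1$ small enough to have $|F_{k+1}-F_k|\le2^{-k^2}$ and, a.e.\ on $O_k\setminus O_{k+1}$,
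\begin{equation}\label{incl}
\begin{gathered}
\partial_1H_{k+1}+\partial_2H_{k+1}\ge\tfrac12,\qquad|\nabla H_{k+1}|\le3\cdot2^k,\\
\nabla G_{k+1}=s\,\nabla H_{k+1}\quad\text{with }-1\le s(x)\le s_k+1 .
\end{gathered}
\end{equation}

We have $\|DF_{k+1}-DF_k\|_{L^1}\le C\theta_kg_{k+1}\le C2^{-k}$. Hence $F_k$ converges uniformly and in $W^{1,1}(O_0)$ to a map $F=(H,G)$. Since $\theta_k\to0$, the sets $O_k\setminus O_{k+1}$ cover almost all of $O_0$, and $DF=DF_{k+1}$ a.e.\ on $O_k\setminus O_{k+1}$. The map $F-A_0x$ vanishes on $\partial O_0$. We extend it periodically and put $b=\nabla^\perp H$.

\subsection{Proof of Theorem \ref{sharp}}

By \eqref{incl}, $b\cdot(-1,1)\ge1/2$ a.e. The function $H_{k+1}-H_k$ is bounded by $2^{-k^2}$ and has Lipschitz constant at most $C2^k$. Its $C^{0,\alpha}$ norms are therefore summable for every $\alpha<1$. This proves ii.

Let $\mu\ge3$, and choose $k\ge1$ with $3\cdot2^{k-1}\le\mu<3\cdot2^k$. Up to a negligible set, $\{|b|>\mu\}\subset O_k$. By \eqref{incl} and \eqref{theta},
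\[
\int_{\{|b|>\mu\}}|b|^r\le3^r\sum_{j\ge k}2^{jr}\theta_j\le2(3z_0)^r\,m(\mu/3).
\]
So $b\in L^r$, and i holds for $ab$ if $0<a\le1/3$ and $2(3az_0)^r\le1$. Multiplying $b$ by $a$ does not affect ii or iii, so it remains to prove iii for $b$.

Let $w=s+1$, where $s$ is the function in \eqref{incl}. Then $w\ge0$. Also $w\in L^q$, by \eqref{sk} if $q<\infty$, and because $s_k=1$ if $q=\infty$. The field $wb=\nabla^\perp(G+H)$ is divergence free. Thus $w$ is a stationary solution of \eqref{cauchy} with $u^o=w$.

In the notation of Section \ref{sectorus} we have $\ell=(1,1)$. The mean value of $\nabla(G+H)$ is $(1,2)$, so
\begin{equation}\label{flux}
\int_{\Pi^2}w\,b\cdot\ell\,dx=(-2,1)\cdot(1,1)=-1 .
\end{equation}
Let $\bar u=\lim u_\eps$ be the solution with initial value $w$ constructed in Section \ref{sectorus}. It is nonnegative. By \eqref{moll}, $\frac d{dt}\int u_\eps K_\eps=-\int u_\eps b_\eps\cdot\ell$. Integrating twice in time and passing to the limit, we get
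\[
\int_0^{t_0}\!\!\int_{\Pi^2}(\bar u-w)K\,dx\,dt=-\int_0^{t_0}(t_0-t)\int_{\Pi^2}\bar u\,b\cdot\ell\,dx\,dt .
\]
If $\bar u=w$ on $(0,t_0)$, then by \eqref{flux} this reads $0=t_0^2/2$. So the two solutions are distinct. \qed

\subsection{Consequences for the usual function spaces}

Say that the weak Sard criterion is valid in a class $X\subset L^r(\Pi^2)$ if, for divergence free $b\in X$, uniqueness in $L^\infty(0,t_0;L^q)$ is equivalent to $(WS)$.

\begin{cor}
Let $1<q\le\infty$. The weak Sard criterion is valid
\begin{itemize}
\item[i.] in $L^p$, where $p\ge r$, if and only if $2/p+1/q\le1$;
\item[ii.] in the weak space $L^{2r,\infty}$ if and only if $q<\infty$;
\item[iii.] in the class $\int|b|^{2r}\log^{-\alpha}(e+|b|)\,dx<\infty$ if and only if $\alpha\le r$.
\end{itemize}
In each negative case, the class contains a field with properties ii and iii of Theorem \ref{sharp}.
\end{cor}

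\begin{proof}
We combine Theorems \ref{torus}, \ref{suff} and \ref{sharp}. Write $m_b(\lambda)=\int_{\{|b|>\lambda\}}|b|^r$.

The inequality in i means $p\ge2r$, and then $\lambda^rm_b(\lambda)\to0$, so $I_q(m_b)=\infty$. If $p<2r$, apply Theorem \ref{sharp} to $m(\lambda)=\lambda^{r-p_0}$ with $p<p_0<2r$.

A field belongs to $L^{2r,\infty}$ exactly when $m_b(\lambda)\le C\lambda^{-r}$ for $\lambda\ge1$. Moreover $I_q(\lambda^{-r})$ is infinite exactly when $q<\infty$. This proves ii.

By Fubini's theorem, the condition in iii is equivalent to
\[
\int_e^\infty\frac{\lambda^rm_b(\lambda)}{\log^\alpha\lambda}\,\frac{d\lambda}\lambda<\infty .
\]
If it holds with $\alpha\le r$ and $I_q(m_b)$ were finite, H\"older's inequality would give $\int_e^\infty d\lambda/(\lambda\log\lambda)<\infty$, which is false. If $\alpha>r$, apply Theorem \ref{sharp} to $m(\lambda)=\lambda^{-r}(\nu+\log\lambda)^\nu$ with $r-1<\nu<\alpha-1$.
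\end{proof}

For $q=1$ the field is bounded, and the criterion is valid by Theorem \ref{torus}. For $q=2$, Corollary \ref{nelson} now shows that the weak Sard property implies essential skew-adjointness of $b\cdot\nabla$ for fields in $L^{4,\infty}$ or in $L^4/\log^2L$. It does not do so in $L^p$ for any $2\le p<4$.

\end{document}
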